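\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\GL}{\mathop{\mathrm{GL}}}
\newcommand{\GU}{\mathop{\mathrm{GU}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\begin{document}

\title[Coprime orbit lengths]{A short proof of the coprime orbit theorem for completely reducible linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20C20, 20D40, 20H30}
\keywords{coprime orbit lengths; completely reducible modules; factorizations}

\begin{abstract}
In this paper we give a shorter proof of two theorems of Dolfi, Guralnick, Praeger and Spiga on finite linear groups. The first says that, if two vectors of a completely reducible module have orbits of coprime lengths $m$ and $n$, then their sum has an orbit of length $mn$. The second says that two non-zero vectors of a non-trivial irreducible module never have orbits of coprime lengths.

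One count of orbits replaces the analysis of modules for the Mathieu groups, and the reduction to simple groups needs no Clifford theory. The proof still depends on the Classification of the Finite Simple Groups.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Completely reducible linear groups}
Throughout, $k$ is a field and $H$ is a finite group. A $kH$-module is \emph{non-trivial} if some element of $H$ moves some vector. We write $a^H$ for the orbit of a vector $a$ and $\cent Ha$ for its stabilizer.

Navarro asked whether, in a completely reducible module, two orbits of coprime lengths $m$ and $n$ force the existence of an orbit of length $mn$. Dolfi, Guralnick, Praeger and Spiga~\cite{DGPS} answered this as follows.

\begin{theorem}\label{sum}
Let $a$ and $b$ be vectors of a completely reducible $kH$-module, and suppose that $m=|a^H|$ and $n=|b^H|$ are coprime. Then $\cent H{a+b}=\cent Ha\cap\cent Hb$ and $|(a+b)^H|=mn$.
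\end{theorem}

Isaacs~\cite{Isaacs} had earlier obtained a result of this kind under further assumptions on $m$, $n$ and the characteristic. The substance of Theorem~\ref{sum} lies in the second main result of~\cite{DGPS}.

\begin{theorem}\label{irr}
If $a$ and $b$ are non-zero vectors of a non-trivial irreducible $kH$-module, then $\gcd(|a^H|,|b^H|)>1$.
\end{theorem}

We also recover the following consequence, whose proof in~\cite{DGPS} uses group cohomology.

\begin{corollary}\label{span}
If a non-trivial $kH$-module is spanned by $a^H$ and also by $b^H$, then $\gcd(|a^H|,|b^H|)>1$.
\end{corollary}

\subsection{Comparison with the original proof}
The only earlier proof that we know of is the one in~\cite{DGPS}, and we keep its outline: reduce to a simple group, exclude the alternating and classical groups by duality, and consult the known factorizations of the other simple groups. We have not removed the Classification. Like the original argument, ours needs the factorizations of the exceptional and sporadic groups, and the conjugacy results collected in Theorem~\ref{invert}. What we simplify is the argument built on these facts.

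The new step is Lemma~\ref{key}~(b). In a counterexample to Theorem~\ref{irr}, a subgroup that fixes $a$ or $b$, and whose order is non-zero in $k$, has at least three orbits on each of $a^H$ and $b^H$. This disposes of $M_{11}$, $M_{23}$ and $M_{24}$ over all fields at once. It replaces the lemma on exact factorizations in~\cite{DGPS}. It also replaces the study there, characteristic by characteristic, of the permutation module of $M_{24}$, which rests on work of Mortimer and of Klemm.

In addition, evaluating one linear form on an orbit replaces the computation with induced modules and Frobenius reciprocity. Passing to one irreducible quotient replaces the two decompositions from Clifford theory. No result of~\cite{DGPS} is assumed.

\subsection{Structure of the paper}
Section~\ref{secirr} contains the proofs of Theorem~\ref{irr} and Corollary~\ref{span}, and Section~\ref{secsum} that of Theorem~\ref{sum}. Section~\ref{secfact}, which is independent of the others, proves the one statement about factorizations that we need.

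\section{Proofs of Theorem~\ref{irr} and Corollary~\ref{span}}\label{secirr}

We begin with a known property of the alternating and classical groups, used for the same purpose in~\cite{DGPS}.

\begin{theorem}\label{invert}
If $H$ is a simple alternating or classical group, then each element of $H$ is sent to its inverse by some automorphism of $H$.
\end{theorem}
\begin{proof}
A permutation is conjugate to its inverse in the symmetric group.

The map $g\mapsto (g^{-1})^{tr}$ is an automorphism of $\GL_d(q)$ and of $\GU_d(q)$, the latter taken with respect to an orthonormal basis. It sends $g$ to a matrix similar to $g^{-1}$. Similar elements of $\GL_d(q)$ are conjugate by definition, and similar elements of $\GU_d(q)$ are conjugate in $\GU_d(q)$ by~\cite{Wall}.

An element of a finite orthogonal group is conjugate to its inverse in the full orthogonal group. An element of a finite symplectic group is conjugate to its inverse in the conformal symplectic group. These results are in~\cite{Won} for odd characteristic and in~\cite{Gow} for characteristic $2$.

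Finally, a simple classical group has the form $X'/Z(X')$ with $X$ a general linear, unitary, orthogonal or symplectic group, and automorphisms of $X$ induce automorphisms of $X'/Z(X')$.
\end{proof}

Let $V^*$ denote the dual of a $kH$-module $V$. For $x\in\Aut(H)$, let $V^x$ be the space $V$ with each $h\in H$ acting as $h^x$ does on $V$. Thus $H$ has the same orbits on $V^x$ as on $V$. The next lemma is also known (see~\cite[Lemma~2.4]{DGPS}), and we include a proof.

\begin{lemma}\label{dual}
Let $H$ be as in Theorem~\ref{invert}, let $k$ be algebraically closed and let $V$ be an irreducible $kH$-module. Then $V^*\cong V^x$ for some $x\in\Aut(H)$.
\end{lemma}
\begin{proof}
Put $M=\bigoplus_{x\in\Aut(H)}V^x$. The characteristic polynomial of $h\in H$ on $M$ depends only on the $\Aut(H)$-orbit of $h$. By Theorem~\ref{invert}, it equals that of $h^{-1}$ on $M$, which is that of $h$ on $M^*$. By the Brauer--Nesbitt theorem~\cite[(30.16)]{CR}, these polynomials determine the composition factors. So $V^*$, being a composition factor of $M^*$, is one of $M$.
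\end{proof}

We call $(H,V,a,b)$ a \emph{counterexample} if $V$ is a non-trivial irreducible $kH$-module and $a,b\in V$ are non-zero vectors whose orbit lengths $m=|a^H|$ and $n=|b^H|$ are coprime. We then write $A=\cent Ha$ and $B=\cent Hb$. Since $H$ fixes no non-zero vector of $V$, we have $m,n>1$.

If a subgroup $F$ has index coprime to $m$, then $H=AF$, and so $F$ is transitive on $a^H$. In particular, $B$ is transitive on $a^H$.

Part~(a) below is the form in which we need~\cite[Lemma~2.2]{DGPS}.

\begin{lemma}\label{key}
Let $(H,V,a,b)$ be a counterexample.
\begin{enumerate}
\item[(a)] There is no $x\in\Aut(H)$ with $V^*\cong V^x$.
\item[(b)] Let $L$ be a subgroup of $A$ or of $B$ with $|L|\neq 0$ in $k$. Then $L$ has at least three orbits on $a^H$, and at least three on $b^H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise $V^*$ contains a linear form $f\neq0$ whose orbit has length $n$. The stabilizer of $f$ is transitive on $a^H$, so $f$ is constant on $a^H$. The differences of elements of $a^H$ span a non-zero submodule, which must be $V$. Hence $f=0$, a contradiction.

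(b) Let $\Omega$ be $a^H$ or $b^H$, and let $M$ be the permutation module with basis $\Omega$. Then $M$ maps onto $V$ and onto the trivial module $k$. As $M\cong M^*$, it also has $V^*$ as a composition factor. The modules $k$, $V$ and $V^*$ are pairwise non-isomorphic, by~(a) and because $V$ is non-trivial.

By Maschke's theorem, the restriction of $M$ to $L$ therefore has $k\oplus V\oplus V^*$ as a direct summand. Since $L$ fixes $a$ or $b$, the $kL$-module $V$ has a trivial direct summand, and hence so does $V^*$. Thus $\dim\cent ML\geq3$, and this dimension is the number of $L$-orbits on $\Omega$.
\end{proof}

These lemmas settle the case of a simple group.

\begin{proposition}\label{simple}
There is no counterexample with $H$ simple and $k$ algebraically closed.
\end{proposition}
\begin{proof}
Suppose that there is one. As $m$ and $n$ are coprime divisors of $|H|$ greater than $1$, the group $H$ is non-abelian. By Lemmas~\ref{dual} and~\ref{key}~(a), it is neither alternating nor classical.

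We apply Proposition~\ref{mathieu} below. After interchanging $a$ and $b$ if necessary, $|B|$ is coprime to $n$, and some $L\leq A$ of order dividing $n$ has at most two orbits on $a^H$ or on $b^H$. Also $B$ has one orbit on $a^H$. Since $|L|$ and $|B|$ are coprime, one of them is non-zero in $k$. This contradicts Lemma~\ref{key}~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irr}]
Take a counterexample, over any field, with $|H|$ minimal. Then $H$ is faithful on $V$. Let $N$ be a non-identity normal subgroup of $H$, possibly $H$ itself. The subspace $[V,N]$ is a non-zero $kH$-submodule, so $[V,N]=V$.

Let $\bar k$ be the algebraic closure of $k$, and let $\pi:V\otimes_k\bar k\to W$ be a surjection onto an irreducible $\bar kN$-module. Since $[V,N]=V$, the module $W$ is non-trivial. Each of $a^H$ and $b^H$ spans $V$, so there are $a'\in a^H$ and $b'\in b^H$ with $\pi(a')\neq0$ and $\pi(b')\neq0$.

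Now $|\pi(a')^N|$ divides $|a'^N|$, which divides $m$ because $N$ is normal. Likewise $|\pi(b')^N|$ divides $n$. So $(N,W,\pi(a'),\pi(b'))$ is a counterexample over $\bar k$, and minimality gives $N=H$. As $N$ was arbitrary, $H$ is simple, and this contradicts Proposition~\ref{simple}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{span}]
Call the module $V$, and suppose that the two lengths are coprime. We may assume that $m=|a^H|$ is non-zero in $k$. The sum $s$ of the vectors in $a^H$ is fixed by $H$, so $ks$ is a proper submodule of $V$.

Choose a surjection $\pi$ from $V$ onto an irreducible module $W$ with $\pi(s)=0$. Both $\pi(a)$ and $\pi(b)$ generate $W$, and their orbit lengths are coprime. By Theorem~\ref{irr}, $W$ is trivial. But then $\pi(s)=m\pi(a)\neq0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{sum}}\label{secsum}

As in~\cite{DGPS}, we project onto an irreducible summand.

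\begin{proof}[Proof of Theorem~\ref{sum}]
Let $g\in\cent H{a+b}$ and put $v=a^g-a=b-b^g$. Suppose that $v\neq0$. By complete reducibility, there is a projection $\pi$ onto an irreducible summand $W$ with $\pi(v)\neq0$. Then $g$ moves both $\pi(a)$ and $\pi(b)$, so these vectors are non-zero and $W$ is non-trivial. Their orbit lengths divide $m$ and $n$, contrary to Theorem~\ref{irr}.

Hence $v=0$, that is, $g$ fixes $a$ and $b$. The reverse inclusion is clear, so $\cent H{a+b}=\cent Ha\cap\cent Hb$. This subgroup has index $mn$ because $m$ and $n$ are coprime.
\end{proof}

\section{Coprime factorizations of non-abelian simple groups}\label{secfact}

The Classification enters only here, through the following summary of two published lists. Part~(a) is due to Hering, Liebeck and Saxl~\cite{HLS} (see also~\cite[Theorem~B]{LPS}). Part~(b) is read from~\cite[Theorem~C and Table~6]{LPS}.

\begin{theorem}\label{lists}
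Let $H$ be a non-abelian simple group that is neither alternating nor classical. Suppose that $H=XY$ with $X$ and $Y$ maximal subgroups. Then one of the following holds.
\begin{enumerate}
\item[(a)] $H$ is $G_2(3^f)$, $G_2(4)$ or $F_4(2^f)$, and the defining characteristic divides both $|H:X|$ and $|H:Y|$.
\item[(b)] $H$ is $M_{11}$, $M_{12}$, $M_{23}$ or $M_{24}$; or $H$ is $J_2$, $HS$, $He$, $Ru$, $Suz$, $Fi_{22}$ or $Co_1$ and both indices are even.
\end{enumerate}
\end{theorem}

Table~\ref{table} records, from~\cite{ATLAS}, the indices of the maximal subgroups of these four Mathieu groups. No prime greater than $3$ divides the order of any of these groups more than once.

\begin{table}[h]
\begin{tabular}{|c|l|l|}\hline
$H$ & Indices of maximal subgroups & Coprime pairs\\\hline
$M_{11}$ & $11,12,55,66,165$ & $(12,11)$, $(12,55)$\\
$M_{12}$ & $12,66,144,220,396,495,1320$ & none\\
$M_{23}$ & $23,253,506,1288,1771,40320$ & $(40320,23)$, $(40320,253)$\\
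$M_{24}$ & $24,276,759,1288,1771,2024,$ & $(24,1771)$\\
 & $3795,40320,1457280$ & \\\hline
\end{tabular}
\caption{Indices of maximal subgroups in four Mathieu groups}\label{table}
\end{table}

\begin{proposition}\label{mathieu}
Let $H$ be a non-abelian simple group that is neither alternating nor classical, and let $A$ and $B$ be proper subgroups of coprime indices. After interchanging $A$ and $B$ if necessary, the following hold, where $n=|H:B|$.
\begin{enumerate}
\item[(a)] $|B|$ is coprime to $n$.
\item[(b)] Some $L\leq A$ of order dividing $n$ has at most two orbits on the cosets of $A$, or at most two on the cosets of $B$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose maximal subgroups $X\geq A$ and $Y\geq B$. Their indices are coprime, so $H=XY$. By Theorem~\ref{lists}, we may assume that $(|H:X|,|H:Y|)$ is one of the pairs in Table~\ref{table}. In each pair $6$ divides $|H:X|$, so $n$ is coprime to $6$. Every prime dividing $n$ therefore divides $|H|$ only once, and this gives~(a). Note also that $n$ divides $|A|$, since it is coprime to $|H:A|$.

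\smallskip

\noindent\textsc{Case $H=M_{11}$ or $M_{23}$. }Here $|A|$ divides $660$ and $n\in\{11,55\}$, or $|A|$ divides $253$ and $n\in\{23,253\}$. We claim that $A$ has a subgroup $L$ of order $n$. This is clear unless $n=55$. In that case $A$ has $1$ or $12$ Sylow $11$-subgroups, so one of them is normalized by an element of $A$ of order $5$, and the claim follows. By~(a) we have $L\cap B=1$, so $L$ is transitive on the $n$ cosets of $B$.

\smallskip

\noindent\textsc{Case $H=M_{24}$. }Here $X\cong M_{23}$ and $1771=7\cdot11\cdot23$ divides $n$. Thus $|X:A|$ is coprime to $7$ and to $23$, and the third row of Table~\ref{table} forces $A=X$. A subgroup $L\leq A$ of order $23$ has two orbits on the $24$ cosets of $A$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ATLAS}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker and R.~A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, Oxford, 1985.

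\bibitem{CR}
C.~W. Curtis and I.~Reiner, \emph{Representation Theory of Finite Groups and Associative Algebras}, Interscience, New York, 1962.

\bibitem{DGPS}
S.~Dolfi, R.~Guralnick, C.~E. Praeger and P.~Spiga, Coprime subdegrees for primitive permutation groups and completely reducible linear groups, \emph{Israel J. Math.} \textbf{195} (2013), 745--772. Numbering follows arXiv:1109.6559.

\bibitem{Gow}
R.~Gow, Products of two involutions in classical groups of characteristic $2$, \emph{J. Algebra} \textbf{71} (1981), 583--591.

\bibitem{HLS}
C.~Hering, M.~W. Liebeck and J.~Saxl, The factorizations of the finite exceptional groups of Lie type, \emph{J. Algebra} \textbf{106} (1987), 517--527.

\bibitem{Isaacs}
I.~M. Isaacs, Degrees of sums in a separable field extension, \emph{Proc. Amer. Math. Soc.} \textbf{25} (1970), 638--641.

\bibitem{LPS}
M.~W. Liebeck, C.~E. Praeger and J.~Saxl, The maximal factorizations of the finite simple groups and their automorphism groups, \emph{Mem. Amer. Math. Soc.} \textbf{86} (1990), no.~432.

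\bibitem{Wall}
G.~E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} \textbf{3} (1963), 1--62.

\bibitem{Won}
M.~J. Wonenburger, Transformations which are products of two involutions, \emph{J. Math. Mech.} \textbf{16} (1966), 327--338.

\end{thebibliography}
\end{document}
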